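\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{tikz-cd,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\West}{\mathrm{W}}
\newcommand{\East}{\mathrm{E}}
\newcommand{\South}{\mathrm{S}}
\newcommand{\North}{\mathrm{N}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

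\begin{document}

\title{Which coalgebras come from decomposition spaces?\\[4pt]
Schubert calculus and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  It has been expected that every combinatorial coalgebra with nonnegative
  section coefficients is the incidence coalgebra of a decomposition space
  ($2$-Segal space). We show that this fails for some of the best known
  examples, and that no effective criterion can replace it. The homology of a
  partial flag variety of type $A$, with its Schubert basis, comes from a
  decomposition space if and only if the variety is a Grassmannian or a
  point--hyperplane variety. The Hopf algebra of dual $k$-Schur functions is a
  further counterexample for every $k\geq2$. In general, it is undecidable
  whether a finite-dimensional graded connected coalgebra, given by nonnegative
  integer section coefficients, comes from a decomposition space. All the
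  negative results allow arbitrary $\infty$-groupoids and arbitrary positive
  rescalings of the basis. The undecidability proof rests on the observation
  that the subdivisions of a single $2$-simplex can be forced to tile a torus.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Joni and Rota~\cite{JR} proposed to record the ways in which combinatorial
objects break into pieces by a coalgebra with a distinguished basis,
$$
\Delta(c)=\sum_{a,b}N^c_{ab}\;a\otimes b ,
$$
whose nonnegative structure constants they called section coefficients. Posets
and the M\"obius categories of Leroux~\cite{Leroux} give examples in which these
numbers count factorisations, and Lawvere and Menni~\cite{LM} showed how to work
with the factorisations themselves. G\'alvez-Carrillo, Kock and
Tonks~\cite{GKT1,GKT2} found the general form of this objective method. They
construct a coalgebra from any locally finite decomposition space $X$, with
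$N^c_{ab}$ the homotopy cardinality of a space of $2$-simplices. Dyckerhoff and
Kapranov~\cite{DK} reached the same notion, under the name of $2$-Segal space,
as the general source of Hall algebras.

Once a coalgebra has been realised in this way, a good deal of theory becomes
available for it at the level of $\infty$-groupoids, from M\"obius
inversion~\cite{GKT2} to the Crapo complementation formula~\cite{Crapo}. The
reach of that theory is the class of coalgebras that can be realised. We call
them {\em objective}. The known examples are so numerous~\cite{GKTex} that it has
been considered likely that all combinatorial coalgebras, bialgebras and Hopf
algebras with nonnegative section coefficients are objective; the expectation is
stated in the introduction of Forero~\cite{Forero}.

In this paper we test it first on Schubert calculus. Let $\Fl(D;n)$ be the
variety of flags in $\mathbb C^n$ with dimensions in $D\subset\{1,\dots,n-1\}$.
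Its homology is a coalgebra whose section coefficients are the Schubert structure
constants.

\medskip\noindent
{\bf Theorem~\ref{thm:flags}.} {\em The coalgebra $H_*(\Fl(D;n))$ with its
Schubert basis is objective if and only if $|D|\leq1$ or $D=\{1,n-1\}$.}
\medskip

For Grassmannians the realisation is provided by crystals, or equivalently by
hives with the octahedron recurrence as associator~\cite{KTW,HK}. The theorem
says that Schubert polynomials admit nothing of this kind. The failure occurs
already for two-step flags, where a positive combinatorial rule is
known~\cite{BKPT}. The obstruction is elementary. It also excludes a plactic
monoid for Schubert polynomials (Corollary~\ref{cor:plactic}), and it applies to
dual $k$-Schur functions and to a canonical basis (Subsection~\ref{sub:Hopf}).

One would then like to list the obstructions and obtain a criterion. Our second
theorem shows that this cannot be done effectively.

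\medskip\noindent
{\bf Theorem~\ref{thm:undecidable}.} {\em There is no algorithm which decides,
from its section coefficients, whether a finite-dimensional graded connected
coalgebra is objective. This is so even for nonnegative integer coefficients and
top degree $6$.}
\medskip

The proof uses the description of decomposition spaces by reduced
covers~\cite{Crapo}, which says that the two short edges of a $2$-simplex can be
subdivided independently. We arrange that the subdivisions of either edge contain
a cycle. The diagonals running from one edge to the other then form a periodic
tiling, and the existence of periodic tilings is undecidable~\cite{GK}. There is
one difficulty: the section coefficients prescribe how often each tile occurs,
and they must be written down before we know whether any tiling exists. We
overcome it with a device borrowed from zero-knowledge proofs~\cite{GMW,ISW}.

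The closest earlier work concerns coherence. Stern~\cite{Stern} identified
$2$-Segal objects with coherently associative algebras in spans, and Contreras,
Mehta and Stern~\cite{CMS} used the pentagon equation to show that a monoid in
spans of sets need not lift to a $2$-Segal set. Simplicial spaces have more room
than simplicial sets. For example they can absorb any positive rational rescaling
of the basis in our constructions (Lemma~\ref{lem:rescale}). Our obstructions
depend only on which coefficients vanish, so this extra room does not affect
them.

Throughout, the basis is part of the data, as it is for Joni and Rota. We do not
settle which coalgebras become objective after an arbitrary change of basis.

\section{Objective coalgebras}

This section fixes the terminology and gives the constructions of decomposition
spaces that we need.

\subsection{Labels and gluing}

\begin{blanko}{Decomposition spaces.}\label{gluing}
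  A monotone map $[k]\to[n]$ is {\em active} if it preserves the endpoints, and
  {\em inert} if it is the inclusion of an interval. A simplicial space $X$ is a
  {\em decomposition space} if it sends pushouts of active maps along inert maps
  to pullbacks~\cite{GKT1}. Nerves of categories are examples. An active
  injection $[k]\to[n]$ with $k\geq1$ cuts $[n]$ into intervals of lengths
  $n_1,\dots,n_k$, and gives a square
  \begin{equation}\label{eq:cover}
  \begin{tikzcd}
  X_n \ar[r]\ar[d] & X_{n_1}\times\cdots\times X_{n_k}\ar[d]\\
  X_k \ar[r] & X_1\times\cdots\times X_1 .
  \end{tikzcd}
  \end{equation}
  By \cite[Theorem~2.1.3]{Crapo}, $X$ is a decomposition space if and only if all
  these squares are pullbacks. Thus to subdivide a $k$-simplex is the same as to
  subdivide each of its principal edges $(i-1,i)$. We refer to this as {\em
  gluing}.
\end{blanko}

\begin{blanko}{Section coefficients.}
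  A space is {\em finite} if it has finitely many components, each with finitely
  many nontrivial homotopy groups, all of them finite. Its homotopy cardinality
  is the sum over the components of $\prod_{i\geq1}|\pi_i|^{(-1)^i}$. This is
  positive unless the space is empty. A decomposition space is {\em locally
  finite} if its active maps have finite fibres.

  The {\em label} of an edge $f\in X_1$ is its class in $\pi_0X_1$. Write $X_n(f)$
  for the fibre over $f$ of the long-edge map $X_n\to X_1$. For $X$ locally
  finite, the incidence coalgebra~\cite{GKT2} has basis $\pi_0X_1$. If $f$ has
  label $c$, then $N^c_{ab}$ is the cardinality of the part of $X_2(f)$ where the
  edges $01$ and $12$ have labels $a$ and $b$. In particular,
  \begin{equation}\label{eq:support}
  N^c_{ab}>0\quad\Longleftrightarrow\quad
  \text{some $2$-simplex has labels $a,b,c$ on its edges $01,12,02$.}
  \end{equation}
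\end{blanko}

\begin{blanko}{Objective coalgebras.}
  From now on a {\em coalgebra} is a $\Q$-coalgebra with a basis $B$ in which the
  section coefficients are nonnegative. It is {\em objective} if there is a
  locally finite decomposition space $X$ and a bijection $B\cong\pi_0X_1$ that
  matches the section coefficients. In a {\em graded connected} coalgebra the
  basis is required to be homogeneous, with a single element $1$ in degree zero,
  which is group-like.

  It is often convenient to use the dual product $ab=\sum_cN^c_{ab}\,c$, and to
  say that $c$ {\em occurs in} $ab$ when $N^c_{ab}>0$. To {\em rescale} by a
  function $\rho:B\to\Q_{>0}$ is to replace each basis element $c$ of the
  coalgebra by $c/\rho(c)$. The new section coefficients are
  $N^c_{ab}\,\rho(a)\rho(b)/\rho(c)$.
\end{blanko}

\begin{lemma}\label{lem:sub}
  In an objective coalgebra, every subcoalgebra spanned by basis elements is
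  objective.
\end{lemma}

\begin{proof}
  Let $B'\subset\pi_0X_1$ span a subcoalgebra, and let $X'_n\subset X_n$ consist
  of the simplices whose long edge has label in $B'$. By \eqref{eq:support},
  applied to the triangles $0jn$ and $0ij$, every edge $ij$ of such a simplex has
  label in $B'$. So $X'$ is a simplicial subspace. Active maps preserve the long
  edge, so those of $X'$ are pullbacks of those of $X$. Hence $X'$ is a locally
  finite decomposition space with the required coefficients.
\end{proof}

\begin{lemma}\label{lem:multfree}
  Let $C$ be a finite-dimensional graded connected coalgebra. If every product
  $a_1\cdots a_n$ of basis elements has all its coefficients in $\{0,1\}$, then
  $C$ is objective.
\end{lemma}

\begin{proof}
  Let $X_n$ be the set of tuples $(a_1,\dots,a_n;c)$ such that $c$ occurs in
  $a_1\cdots a_n$. For $i\leq j$ there is exactly one $c_{ij}$ occurring in
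  $a_{i+1}\cdots a_j$ such that $c$ occurs in
  $a_1\cdots a_i\,c_{ij}\,a_{j+1}\cdots a_n$. More generally, if the product is
  expanded along any bracketing, exactly one term contributes to $c$, and by
  uniqueness its intermediate results are the $c_{ij}$. It follows that for
  $\alpha:[m]\to[n]$ the tuple
  $$
  (c_{\alpha(0)\alpha(1)},\dots,c_{\alpha(m-1)\alpha(m)}\,;\,
  c_{\alpha(0)\alpha(m)})
  $$
  lies in $X_m$ and has intermediate results $c_{\alpha(i)\alpha(j)}$. This makes
  $X$ a simplicial set. Applied to a bracketing into $k$ blocks, the same remark
  says that \eqref{eq:cover} is a pullback.
\end{proof}

\subsection{Labelled categories}

The next construction is a labelled version of the decomposition space of
intervals of~\cite{GKT3}; see also~\cite{Forero}.

\begin{blanko}{Homogeneous labellings.}
  Let $\II$ be a small category with an additive degree function from arrows to
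  $\N$. Assume that only identities have degree zero, and that each arrow has
  finitely many factorisations $f=hg$. These factorisations are the objects of a
  category $I(f)$, in which an arrow $(g,h)\to(g',h')$ is an arrow $u$ of $\II$
  with $ug=g'$ and $h'u=h$. It has a unique initial object $(\id,f)$ and a unique
  terminal object $(f,\id)$. A chain of arrows in $\II$ with composite $f$ is the
  same as a chain in $I(f)$ from the initial to the terminal object. The
  factorisation category of an arrow $u$ of $I(f)$ is canonically $I(u)$.

  Suppose that the arrows of $\II$ are labelled, surjectively, by a set $B$, and
  that one label $1$ is carried by the identities and by no other arrow. The
  arrows of each $I(f)$ inherit labels. The labelling is {\em homogeneous} if,
  whenever $f$ and $f'$ have the same label, there is a label-preserving
  isomorphism $I(f)\cong I(f')$. In that case let $N^c_{ab}$ be the number of
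  factorisations of any one arrow labelled $c$ into an arrow labelled $a$
  followed by an arrow labelled $b$.
\end{blanko}

\begin{lemma}\label{lem:labelled}
  The numbers $N^c_{ab}$ of a homogeneous labelling are the section coefficients
  of an objective coalgebra.
\end{lemma}

\begin{proof}
  Let $X_n$ be the following groupoid. Its objects are the $n$-simplices of the
  nerve of $\II$. If $\sigma,\sigma'$ have composites $f,f'$, a morphism
  $\sigma\to\sigma'$ is a label-preserving isomorphism $I(f)\to I(f')$ that takes
  the chain $\sigma$ to the chain $\sigma'$. Such an isomorphism induces one
  between the factorisation categories of each pair of corresponding edges. So
  the simplicial operators of the nerve extend to morphisms, and $X$ is a strict
  simplicial groupoid.

  An active map $X_n\to X_k$ is a covering of groupoids: a morphism out of the
  image of $\sigma$ lifts uniquely, by applying the isomorphism to $\sigma$. Its
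  homotopy fibres are therefore the fibres of the same map in the nerve, which
  are finite sets. Since the nerve is a decomposition space, each active-inert
  square of $X$ induces bijections on these fibres, and so is a pullback.
  Finally, the label of $f$ is that of the arrow from the initial to the terminal
  object of $I(f)$. Together with homogeneity this gives $\pi_0X_1=B$.
\end{proof}

\begin{lemma}[The rescaling lemma]\label{lem:rescale}
  The coalgebra of a homogeneous labelling remains objective after rescaling by
  any $\rho:B\to\Q_{>0}$ with $\rho(1)=1$.
\end{lemma}

\begin{proof}
  For each $c\in B$ choose a pointed connected Kan complex $K_c$ that is a finite
  space of cardinality $\rho(c)$, with $K_1$ a point. For $\rho(c)=p/q$ we can
  take $K(\Z/p,2)\times K(\Z/q,1)$. For a chain $\sigma$ with labels
  $a_1,\dots,a_n$ put $K(\sigma)=K_{a_1}\times\cdots\times K_{a_n}$. Given
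  $\alpha:[m]\to[n]$, define $K(\sigma)\to K(\alpha^*\sigma)$ one factor at a
  time. Each arrow of $\alpha^*\sigma$ is a composite of consecutive arrows of
  $\sigma$. If exactly one of these is not an identity, copy its coordinate, and
  otherwise take the base point. This rule is strictly functorial in $\alpha$,
  and it depends only on the isomorphism class of $\sigma$ in the groupoid $X_n$
  of Lemma~\ref{lem:labelled}. We obtain a simplicial space
  $$
  X'_n=\coprod_{[\sigma]\in\pi_0X_n}(X_n)_{[\sigma]}\times K(\sigma)
  $$
  over $X$, with the same components.

  Consider an active-inert square of $X'$. It lies over a pullback square of $X$.
  Over each simplex, the square of fibres has the form
  \[
  \begin{tikzcd}
  L\times K \ar[r]\ar[d,"\id\times\varphi"'] & K\ar[d,"\varphi"]\\
  L\times K'\ar[r] & K' ,
  \end{tikzcd}
  \]
  where $L$ collects the factors discarded by the inert maps. This is a pullback,
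  so $X'$ is a decomposition space. It is locally finite because the $K_c$ are
  finite. A factorisation with labels $a,b$ contributes to $X'_2(f)$ the homotopy
  fibre of $K_a\times K_b\to K_c$, and this has cardinality
  $\rho(a)\rho(b)/\rho(c)$.
\end{proof}

\begin{remark}\label{rem:integers}
  In a finite-dimensional graded connected coalgebra, take $\rho(c)=r$ for all
  $c\neq1$. This multiplies every $N^c_{ab}$ with $a,b\neq1$ by $r$. So the
  coefficients can always be made integers by rescaling.
\end{remark}

\begin{prop}\label{prop:three}
  Every finite-dimensional graded connected coalgebra of top degree at most $3$
  is objective.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:rescale} and Remark~\ref{rem:integers} it suffices to find a
  homogeneous labelling when the coefficients are integers. For each $c\neq1$ we
  build a category with an initial and a terminal object, joined by an arrow
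  labelled $c$. For $a,b\neq1$ it has $N^c_{ab}$ further objects of {\em kind}
  $(a,b)$, with the arrow from the initial object labelled $a$ and the arrow to
  the terminal object labelled $b$.

  If $c$ has degree $3$ we add more arrows. Fix $x,y,z$ of degree $1$. Give each
  object of kind $(x,b)$ a set of $N^b_{yz}$ outgoing half-arrows, and each object
  of kind $(a,z)$ a set of $N^a_{xy}$ incoming ones. The two totals agree by
  coassociativity. Match them in any way, and label the resulting arrows $y$.

  In the disjoint union of these categories, a label of degree $3$ occurs only
  once, and the labelled factorisation category of an arrow of lower degree is
  determined by the section coefficients. So the labelling is homogeneous.
\end{proof}

\section{Schubert calculus}

By Proposition~\ref{prop:three} the first obstruction can only appear in degree
$4$, and we now show that it does.

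\subsection{The pentagon lemma}

\begin{lemma}[The pentagon lemma]\label{lem:pentagon}
  Let $C$ be a cocommutative coalgebra with basis elements $x,y,a,b$, where $x=y$
  is allowed. Suppose that
  \begin{enumerate}
    \item the basis elements occurring in $xy$ are $a$ and $b$;
    \item no basis element occurs in both $xa$ and $xb$;
    \item no basis element occurs in both $ya$ and $yb$;
    \item $ab\neq0$.
  \end{enumerate}
  Then $C$ is not objective.
\end{lemma}

\begin{proof}
  Suppose that $X$ realises $C$. By (4) and \eqref{eq:support} there is a
  $2$-simplex with short edges labelled $a$ and $b$. By (1) each of these is the
  long edge of a $2$-simplex with short edges labelled $x,y$. Gluing gives a
  $4$-simplex with the following labels.
  \begin{center}
  \begin{tikzpicture}[scale=1.5]
    \footnotesize
    \node (0) at (234:1) {$0$};
    \node (1) at (162:1) {$1$};
    \node (2) at (90:1) {$2$};
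    \node (3) at (18:1) {$3$};
    \node (4) at (-54:1) {$4$};
    \draw (0) -- node[left] {$x$} (1);
    \draw (1) -- node[above left] {$y$} (2);
    \draw (2) -- node[above right] {$x$} (3);
    \draw (3) -- node[right] {$y$} (4);
    \draw (0) -- (4);
    \draw (0) -- node[right,pos=0.3] {$a$} (2);
    \draw (2) -- node[left,pos=0.7] {$b$} (4);
    \draw[dashed] (1) -- (3);
  \end{tikzpicture}
  \end{center}
  By (1), the edge $13$ has label $a$ or $b$. If it is $b$, then the triangles
  $023$ and $013$ show that the label of $03$ occurs in both $ax$ and $xb$,
  contrary to (2). If it is $a$, then the triangles $134$ and $124$ show that the
  label of $14$ occurs in both $ay$ and $yb$, contrary to (3).
\end{proof}

\subsection{Flag varieties}

\begin{blanko}{Standard facts.}\label{facts}
  We use the following; see~\cite{Manivel}. The Schubert polynomials $\Sch_w$,
  for $w\in S_\infty$, form a basis of $\Z[x_1,x_2,\dots]$. They have nonnegative
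  coefficients and nonnegative structure constants. They include the Schur
  polynomials $s_\lambda(x_1,\dots,x_d)$ and the monomials with weakly decreasing
  exponents. The ring $H^*(\Fl_n)$ of the complete flag variety is obtained by
  setting $\Sch_w=0$ for $w\notin S_n$. The monomials dividing
  $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ form another basis of it. The subring
  $H^*(\Fl(D;n))$ is spanned by the $\Sch_w$ whose descents lie in $D$. The cup
  product is the dual product of the coalgebra $H_*(\Fl(D;n))$, which we grade by
  complex dimension.
\end{blanko}

\begin{theorem}\label{thm:flags}
  The coalgebra $H_*(\Fl(D;n))$ with its Schubert basis is objective if and only
  if $|D|\leq1$ or $D=\{1,n-1\}$.
\end{theorem}

The case $D=\emptyset$ is trivial, and the theorem is the sum of the next three
propositions. The first restates well-known properties of crystals
(cf.~\cite{HK}).

\begin{prop}
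  The homology of a Grassmannian is objective.
\end{prop}

\begin{proof}
  For a partition $\lambda$ with at most $d$ rows, let $\mathcal B(\lambda)$ be the
  $\mathfrak{gl}_d$-crystal of highest weight $\lambda$. The tensor product of
  crystals is associative and distributes over disjoint unions. Each connected
  component of $\mathcal B(\lambda)\otimes\mathcal B(\mu)$ is isomorphic to a
  unique $\mathcal B(\nu)$, by a unique isomorphism, and the number of components
  with a given $\nu$ is the Littlewood--Richardson coefficient
  $c^\nu_{\lambda\mu}$; see~\cite{BS}.

  Let $X_n$ be the set of tuples $(\lambda_1,\dots,\lambda_n;K)$ with $K$ a
  component of $\mathcal B(\lambda_1)\otimes\cdots\otimes\mathcal B(\lambda_n)$.
  By distributivity, the projection of $K$ to the factors $i+1,\dots,j$ lies in a
  single component $K_{ij}$. For $\alpha:[m]\to[n]$, the crystal
  $K_{\alpha(0)\alpha(m)}$ is a component of
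  $K_{\alpha(0)\alpha(1)}\otimes\cdots\otimes K_{\alpha(m-1)\alpha(m)}$.
  Identifying each factor with its $\mathcal B(\nu)$ gives an element of $X_m$.
  This is functorial because the identifications are unique.

  A component of a tensor product divided into $k$ blocks is the same as a
  component in each block together with a component of the tensor product of
  those. So the squares \eqref{eq:cover} are pullbacks. Thus $X$ is a locally
  finite decomposition space with section coefficients $c^\nu_{\lambda\mu}$. Now
  apply Lemma~\ref{lem:sub} to the partitions inside the $d\times(n-d)$
  rectangle.
\end{proof}

\begin{prop}
  For $n\geq3$, the homology of $F=\Fl(\{1,n-1\};n)$ is objective.
\end{prop}

\begin{proof}
  We check the hypothesis of Lemma~\ref{lem:multfree}. The variety $F$ is a
  hypersurface in $\mathbb P^{n-1}\times\mathbb P^{n-1}$ of class $\xi+\eta$,
  where $\xi,\eta$ are the hyperplane classes. These restrict to the two Schubert
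  divisor classes of $F$. Since $\xi+\eta$ is ample, every Schubert class occurs
  in a power of it, and hence in some monomial $\xi^i\eta^j$. As the structure
  constants are nonnegative integers, every product of Schubert classes is bounded
  coefficientwise by such a monomial.

  The pushforward of $\xi^i\eta^j$ from $F$ to
  $\mathbb P^{n-1}\times\mathbb P^{n-1}$ is $\xi^{i+1}\eta^j+\xi^i\eta^{j+1}$. The
  pushforward of a Schubert class is the class of a subvariety, so it is a
  nonzero combination of monomials with nonnegative integer coefficients. No
  Schubert class can therefore have a coefficient greater than $1$ in
  $\xi^i\eta^j$.
\end{proof}

\begin{prop}\label{prop:no}
  If $|D|\geq2$ and $D\neq\{1,n-1\}$, then $H_*(\Fl(D;n))$ is not objective.
\end{prop}

\begin{proof}
  There are $c<d$ in $D$ with $(c,d)\neq(1,n-1)$. Duality identifies $\Fl(D;n)$
  with $\Fl(n-D;n)$ and preserves the Schubert basis, so we may assume that
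  $d\leq n-2$. Consider the flags whose members of dimension less than $c$ are
  standard, and whose member of dimension $c$ contains the standard
  $\mathbb C^{c-1}$. They form a Schubert variety. It is a flag variety of
  $\mathbb C^n/\mathbb C^{c-1}$, and its Schubert cells are Schubert cells of
  $\Fl(D;n)$. By Lemma~\ref{lem:sub} we may replace $\Fl(D;n)$ by it. So we can
  assume that $1,d\in D$ and $2\leq d\leq n-2$.

  With $e_i$ the elementary symmetric polynomials, put
  \begin{align*}
  x&=\Sch_{2,1}=x_1, &
  y&=\Sch_{1,3,4,\dots,d+1,2}=e_{d-1}(x_1,\dots,x_d),\\
  a&=\Sch_{3,1,4,\dots,d+1,2}, &
  b&=\Sch_{2,3,\dots,d+1,1}=x_1\cdots x_d .
  \end{align*}
  (For $d=2$ the last three permutations are $132$, $312$ and $231$.) All four
  permutations lie in $S_n$ and have their descents in $\{1,d\}$. Monk's rule
  gives $xy=a+b$, which is condition (1) of the pentagon lemma. It follows that
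  $$
  a=x_1^2\,e_{d-2}(x_2,\dots,x_d).
  $$

  By the positivity in \ref{facts}, every Schubert polynomial occurring in $xa$
  is divisible by $x_1^3$, and every one occurring in $ya$ is divisible by
  $x_1^2$. On the other hand
  $$
  xb=x_1^2x_2\cdots x_d
  \qquad\text{and}\qquad
  yb=s_{(2^{d-1},1)}(x_1,\dots,x_d)
  $$
  are single Schubert polynomials. The first is not divisible by $x_1^3$, and the
  second is not divisible by $x_1^2$. This gives (2) and (3).

  In each monomial of $ab$ the exponent of $x_1$ is $3\leq n-1$, and those of
  $x_2,\dots,x_d$ are at most $2\leq n-d$. Such monomials are linearly independent
  in $H^*(\Fl_n)$, which gives (4).
\end{proof}

The Littlewood--Richardson rule can be proved by lifting the Schur functions to
disjoint sums of elements of the plactic monoid~\cite{LS}. The same four
polynomials show that Schubert polynomials have no such lift.

\begin{cor}\label{cor:plactic}
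  There is no monoid $M$ with pairwise disjoint, nonempty, finite subsets $M_w$,
  for $w\in S_\infty$, whose sums in $\Z[M]$ multiply with the structure constants
  of the Schubert polynomials.
\end{cor}

\begin{proof}
  Take $x,y,a,b$ as above, with $d=2$. Since $xy=a+b$, we can choose
  $m_1,m_3\in M_x$ and $m_2,m_4\in M_y$ with $m_1m_2\in M_a$ and $m_3m_4\in M_b$.
  Label the edge $ij$ of the pentagon by the subset containing
  $m_{i+1}\cdots m_j$, and argue as in Lemma~\ref{lem:pentagon}.
\end{proof}

\subsection{Hopf algebras}\label{sub:Hopf}

The $k$-Schur functions $s^{(k)}_\lambda$, indexed by partitions with parts at
most $k$, form a basis of the Hopf algebra $\Q[h_1,\dots,h_k]$ generated by the
first $k$ complete symmetric functions. The dual Hopf algebra is the cohomology
of the affine Grassmannian of $SL_{k+1}$. The dual $k$-Schur functions are its
Schubert basis, and both product and coproduct have nonnegative integer
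coefficients in this basis~\cite{Lam}.

\begin{theorem}
  The coalgebra of dual $k$-Schur functions is objective if and only if $k=1$.
\end{theorem}

\begin{proof}
  For $k=1$ the $k$-Schur functions are the powers of $h_1$, and we get the
  incidence coalgebra of the monoid $\N$. Let $k\geq2$. We have
  $s^{(k)}_{(j)}=h_j$ for $j\leq k$. Lapointe and Morse~\cite{LaMo} proved that
  $s_R\,s^{(k)}_\lambda=s^{(k)}_{\lambda\cup R}$ for each rectangle
  $R=(i^{\,k+1-i})$. We use this for $R=(k)$ and $R=(k-1,k-1)$. Put $x=y=h_{k-1}$
  and
  $$
  a=s^{(k)}_{(k-1,k-1)}=s_{(k-1,k-1)},\qquad b=s^{(k)}_{(k,k-2)}=h_kh_{k-2}.
  $$
  Then $x^2=a+b$ by the Jacobi--Trudi identity. The product $xa$ is the basis
  element indexed by $(k-1,k-1,k-1)$. Every partition occurring in
  $xb=h_k\cdot h_{k-1}h_{k-2}$ has a part equal to $k$. Since $ab\neq0$, the
  pentagon lemma applies.
\end{proof}

\begin{example}
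  Let $\mathfrak n$ be the Lie algebra of strictly upper triangular $3\times3$
  matrices. The graded dual of $U(\mathfrak n)$ is $\Q[x,y,a,b]/(xy-a-b)$, and
  the dual canonical basis consists of the monomials not divisible by
  $xy$~\cite{BZ}. By the pentagon lemma, the coalgebra $U(\mathfrak n)$ with its
  canonical basis is not objective.
\end{example}

\section{Undecidability}

The pentagon lemma looks at one simplex at a time. We now pass to an obstruction
that involves all the subdivisions of a simplex together.

\subsection{The coalgebra of a tile set}

\begin{blanko}{Weighted tile sets.}
  A {\em tile set} is a finite set $T$ in which each tile $t$ has four colours
  $t_\West,t_\East,t_\South,t_\North$. A {\em tiling} is a map $\tau:\Z^2\to T$
  with
  $$
  \tau(i,j)_\East=\tau(i+1,j)_\West,\qquad \tau(i,j)_\North=\tau(i,j+1)_\South .
  $$
  Here and below, {\em periodic} means invariant under a subgroup of finite index
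  in $\Z^2$. A {\em weighting} is a probability distribution $\pi:T\to\Q_{>0}$
  under which $t_\West$ and $t_\East$ have the same law, and so do $t_\South$ and
  $t_\North$.

  A {\em periodic model} of $(T,\pi)$ consists of an integer $M\geq3$, a finite
  nonempty set $\Omega$ with an action of $G=(\Z/M)^2$, and an equivariant map
  from $\Omega$ to the tilings invariant under $(M\Z)^2$. We write $\omega(i,j)$
  for the tiles of the tiling attached to $\omega$, and we require that
  $\omega(0,0)$ has law $\pi$ when $\omega\in\Omega$ is uniform. The same then
  holds for every $\omega(i,j)$.
\end{blanko}

\begin{blanko}{The coalgebra $C(T,\pi)$.}\label{def:C}
  Choose independently a tile $t$ with law $\pi$, a uniform side
  $\alpha\in\{\West,\East\}$, and a uniform side $\beta\in\{\South,\North\}$.
  Define random variables $\ell_{ij}$ for $0\leq i<j\leq6$ by
  \begin{equation}\label{eq:labels}
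  \ell_{12}=\alpha,\qquad \ell_{45}=\beta,\qquad \ell_{24}=t,\qquad
  \ell_{14}=t_\alpha,\qquad \ell_{25}=t_\beta,
  \end{equation}
  all the others being constant. Let $B_{ij}$ be the set of values of
  $\ell_{ij}$, placed in degree $j-i$. The basis of $C(T,\pi)$ is the disjoint
  union of $\{1\}$ and the $B_{ij}$. The element $1$ is group-like, and for
  $c\in B_{ij}$ we put
  $$
  \Delta(c)=1\otimes c+c\otimes1+\sum_{i<k<j}\ \sum_{a\in B_{ik},\,b\in B_{kj}}
  \Pr(\ell_{ik}=a,\ \ell_{kj}=b\mid\ell_{ij}=c)\;a\otimes b .
  $$
\end{blanko}

\begin{lemma}
  This comultiplication is coassociative.
\end{lemma}

\begin{proof}
  Fix $i<j$. Call $\ell_{pq}$ {\em inner} if $i\leq p<q\leq j$, and {\em outer} if
  neither $p$ nor $q$ lies strictly between $i$ and $j$. We claim that, given
  $\ell_{ij}$, the inner variables are independent of the outer ones.

  There is nothing to prove unless $[i,j]$ properly contains $[1,2]$ or $[4,5]$,
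  and by symmetry we may assume the former. If $j\geq5$, the outer variables are
  constant. If $j=4$, the inner variables are functions of $(\alpha,t)$, and the
  outer ones other than $\ell_{ij}$ are functions of $\beta$. If $j\leq3$, then
  $\ell_{ij}$ is constant and the inner variables are functions of $\alpha$. The
  outer ones are then functions of $(t,\beta)$ when $j=2$, and of
  $(t_\alpha,\beta)$ when $j=3$. Both pairs are independent of $\alpha$, the
  second because $\pi$ is a weighting. This proves the claim.

  It follows that for $i<j<k<l$, both ways of iterating $\Delta$ on $c\in B_{il}$
  have as their coefficients on $B_{ij}\times B_{jk}\times B_{kl}$ the law of
  $(\ell_{ij},\ell_{jk},\ell_{kl})$ given $\ell_{il}=c$.
\end{proof}

\begin{theorem}\label{thm:undecidable}
  There is no algorithm which decides, from its section coefficients, whether a
  finite-dimensional graded connected coalgebra is objective. This is so even for
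  nonnegative integer coefficients and top degree $6$.
\end{theorem}

We deduce the theorem from three propositions, which are proved in the following
subsections.

\begin{prop}[From simplices to tilings]\label{prop:totiling}
  If some rescaling of $C(T,\pi)$ is objective, then $T$ has a periodic tiling.
\end{prop}

\begin{prop}[From tilings to simplices]\label{prop:fromtiling}
  If $(T,\pi)$ has a periodic model, then $C(T,\pi)$ is a rescaling, with
  $\rho(1)=1$, of the coalgebra of a homogeneous labelling.
\end{prop}

\begin{prop}[Prescribed frequencies]\label{prop:freq}
  From a tile set $S$ one can compute a weighted tile set $(T,\pi)$ with the
  following two properties. If $T$ has a periodic tiling, so has $S$. If $S$ has a
  periodic tiling, then $(T,\pi)$ has a periodic model.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
  Gurevich and Koryakov~\cite{GK} proved that it is undecidable whether a tile
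  set $S$ has a periodic tiling. Given $S$, compute $(T,\pi)$ by
  Proposition~\ref{prop:freq}, and rescale $C(T,\pi)$ to a coalgebra $C$ with
  integer coefficients as in Remark~\ref{rem:integers}. If $C$ is objective, then
  $T$ has a periodic tiling by Proposition~\ref{prop:totiling}, and hence so has
  $S$. If $S$ has a periodic tiling, then $(T,\pi)$ has a periodic model, and $C$
  is objective by Proposition~\ref{prop:fromtiling} and the rescaling lemma.
\end{proof}

\begin{cor}
  It is undecidable whether a graded connected Hopf algebra, given as a
  polynomial ring in finitely many variables with a comultiplication having
  nonnegative integer coefficients, is objective as a coalgebra in its monomial
  basis.
\end{cor}

\begin{proof}
  With $C$ as in the preceding proof, let $H$ be the polynomial ring on the basis
  elements of positive degree, with $\Delta$ extended multiplicatively. If $H$ is
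  objective, so is $C$ by Lemma~\ref{lem:sub}, and $S$ has a periodic tiling.
  Conversely, if $S$ has a periodic tiling, then $C$ is a rescaling of the
  coalgebra of a homogeneously labelled category $\II$. Label an arrow
  $(f_1,\dots,f_r)$ of $\coprod_r\II^r$ by the product of the labels of the $f_i$.
  Its factorisation category is $\prod_iI(f_i)$, so this labelling is homogeneous.
  Its coalgebra becomes $H$ after rescaling by the multiplicative extension of
  $\rho$.
\end{proof}

\subsection{Simplices and tilings}

\begin{proof}[Proof of Proposition~\ref{prop:totiling}]
  Let $X$ realise a rescaling of $C(T,\pi)$. For $J\subset\{0,\dots,6\}$, say that
  a simplex has {\em type} $J$ if, when its vertices are numbered in order by $J$,
  each edge $ij$ has its label in $B_{ij}$. By \eqref{eq:support} it is enough to
  check this on the principal edges.

  Fix a $2$-simplex $\sigma$ of type $036$, with short edges $f$ and $g$. For
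  $J\subset\{1,2\}$, let $P_J$ be the set of components of $X_{|J|+1}(f)$ of type
  $\{0,3\}\cup J$. For $J'\subset\{4,5\}$ define $Q_{J'}$ from $g$ in the same
  way. These sets are finite, because $X$ is locally finite, and $P_2$ and $Q_4$
  are nonempty by \eqref{eq:support}.

  By gluing, the fibre of $X_{m+m'}\to X_2$ over $\sigma$ is
  $X_m(f)\times X_{m'}(g)$, compatibly with the inner faces in either factor. So a
  pair $(p,q)\in P_J\times Q_{J'}$ determines, up to equivalence, a simplex of
  type $\{0,3,6\}\cup J\cup J'$. This construction commutes with deleting vertices
  from $J$ or $J'$. For $(p,q)\in P_2\times Q_4$, let $t(p,q)\in T$ be the label of
  the edge $24$.

  Let $p\in P_2$. Subdivide its edge $02$ by a triangle of type $012$ whose edge
  $12$ has label $\East$. This gives an element of $P_{12}$, and deleting the
  vertex $2$ leaves an element $r\in P_1$. Subdivide the edge $13$ of $r$ by a
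  triangle of type $123$ whose edge $12$ has label $\West$. Deleting the vertex
  $1$ leaves an element $p^+\in P_2$. Both triangles exist by \eqref{eq:support},
  and we make one such choice for each $p$.

  Now let $q\in Q_4$, and glue it to each of the two elements of $P_{12}$ just
  constructed. In any triangle of type $124$ with short edges labelled $\alpha$
  and $t$, the long edge has label $t_\alpha$. The two glued simplices share the
  face determined by $(r,q)$, which contains the edge $14$. Therefore
  $$
  t(p,q)_\East=t(p^+,q)_\West\qquad\text{for all }q\in Q_4 .
  $$
  Symmetrically, using triangles of type $245$, we find a map $q\mapsto q^+$ on
  $Q_4$ with $t(p,q)_\North=t(p,q^+)_\South$ for all $p\in P_2$.

  A self-map of a finite nonempty set has a periodic point. So there are periodic
  sequences $(p_i)_{i\in\Z}$ and $(q_j)_{j\in\Z}$ with $p_{i+1}=p_i^+$ and
  $q_{j+1}=q_j^+$. Then $(i,j)\mapsto t(p_i,q_j)$ is a periodic tiling.
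\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fromtiling}]
  Let $(M,\Omega)$ be a periodic model. Form a directed graph with the following
  vertices, where $i,j\in\Z/M$ and $\omega\in\Omega$:
  $$
  \begin{array}{c|ccccccc}
  \text{rank}&0&1&2&3&4&5&6\\ \hline
  \text{vertices}&\bot&u_i&p_i&\omega&q_j&v_j&\top
  \end{array}
  $$
  Its edges go up by one rank. From rank $1$ to rank $2$ they are $u_i\to p_i$,
  marked $\West$, and $u_{i+1}\to p_i$, marked $\East$. From rank $4$ to rank $5$
  they are $q_j\to v_j$, marked $\South$, and $q_j\to v_{j+1}$, marked $\North$.
  Between any other two consecutive ranks, every pair of vertices is joined by
  one edge.

  Give each path from rank $k$ to rank $l>k$ a label in $B_{kl}$ by the formulae
  \eqref{eq:labels}. Here $\alpha$ and $\beta$ are the marks on the path, and
  $t=\omega(i,j)$ if the path contains $p_i\to\omega\to q_j$. Paths of length zero
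  have label $1$. Identify two paths when they have the same endpoints and the
  same label.

  We check that this is a congruence: replacing a proper subpath by an equivalent
  one must not change the label. Only paths from rank $1$ to $4$ and from rank $2$
  to $5$ need attention, and by symmetry we treat the former. Replacing the
  subpath from rank $2$ to $4$ changes neither $\alpha$ nor $t$. Replacing the
  subpath from rank $1$ to $3$ can only exchange $u_i\to p_i\to\omega$ with
  $u_i\to p_{i-1}\to\omega$. The two labels are then $\omega(i,j)_\West$ and
  $\omega(i-1,j)_\East$, which agree. We thus obtain a finite labelled category
  $\II$, with degree given by the length of paths.

  The labelling is homogeneous. Indeed, $G$ acts on $\II$ and preserves labels,
  its first factor translating the indices $i$ and its second the indices $j$. For
  $k\leq2$ and $l\geq4$ it is transitive on the pairs of vertices of ranks $k$ and
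  $l$, and hence on the arrows with a given label in $B_{kl}$. An arrow ending in
  rank at most $3$ lies, with all its factorisations, in one of the posets
  $\{\bot,u_i,p_i,\omega: i\in\Z/M\}$. This labelled poset does not depend on
  $\omega$, and its rotations are transitive on the non-identity arrows with a
  given label. Arrows starting in rank at least $3$ are treated symmetrically.

  Let $N^c_{ab}$ be the section coefficients of $\II$. Let $\rho(c)$ be the number
  of paths representing an arrow labelled $c$, which is well defined by
  homogeneity. Choose a path from $\bot$ to $\top$ uniformly at random. Then
  $\alpha,i,\omega,j,\beta$ are independent and uniform, so the labels of its
  segments have the joint law of the $\ell_{kl}$ in \ref{def:C}. Condition on the
  arrow represented by the segment from rank $k$ to rank $l$, and let $c$ be its
  label. The segment is then uniform among $\rho(c)$ paths. For $k<m<l$,
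  $a\in B_{km}$ and $b\in B_{ml}$, exactly $N^c_{ab}\,\rho(a)\rho(b)$ of these
  paths split at rank $m$ with labels $a$ and $b$. Hence
  $$
  \Pr(\ell_{km}=a,\ \ell_{ml}=b\mid\ell_{kl}=c)=N^c_{ab}\,\rho(a)\rho(b)/\rho(c),
  $$
  as required.
\end{proof}

\subsection{Prescribing the frequencies}

It remains to prove Proposition~\ref{prop:freq}. We need a tile set whose
frequencies reveal nothing about the tiling it encodes. Two ideas from
cryptography achieve this. A proper $3$-colouring, with its colours permuted at
random, looks the same on every edge~\cite{GMW}. A value split into three random
summands can be carried on wires so that no two wires disclose it~\cite{ISW}.

\begin{blanko}{Periodic graphs.}
  Call the points of $\Z^2$ {\em cells}, two cells being {\em adjacent} if they
  differ by a unit vector. A {\em periodic graph} is a simple graph on a vertex
  set $V\times\Z^2$, with $V$ finite and nonempty, which is invariant under
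  translations and whose edges join vertices in equal or adjacent cells.
\end{blanko}

\begin{lemma}\label{lem:colour}
  From a tile set $S$ one can compute a periodic graph which has a periodic proper
  $3$-colouring if and only if $S$ has a periodic tiling.
\end{lemma}

\begin{proof}
  Take a Boolean variable for each tile in each cell. Tilings are described by a
  translation-invariant set of clauses, finitely many for each cell, each clause
  involving one cell or two adjacent cells. We apply the usual reduction from
  satisfiability to $3$-colouring~\cite{GJS} cell by cell.

  Each cell gets a triangle with vertices named true, false and neutral. Each of
  these is joined to the two differently named vertices in every adjacent
  triangle, which forces all the triangles to be coloured alike. Each variable
  gets two vertices, for itself and its negation, joined to each other and to the
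  neutral vertex of their cell. Each clause gets a copy of the standard
  disjunction gadget, placed in one of its cells and attached to its literals and
  to the triangle of that cell. A colouring extends over this gadget exactly when
  one of the literals has the colour true.

  A periodic colouring thus gives a periodic tiling. Conversely, a periodic tiling
  gives a periodic colouring if each gadget is coloured by a fixed rule from the
  values of its literals.
\end{proof}

\begin{blanko}{Variables and constraints.}
  Let $\Gamma$ be a periodic graph, with its edges oriented in a
  translation-invariant way, and take $\F_3$ as the set of colours. To each vertex
  $v$ attach three variables $s_{v,1},s_{v,2},s_{v,3}$ with values in $\F_3$,
  called {\em shares}, and place them in the cell of $v$. To each edge $e=(u,v)$
  attach six variables $y_{e,k}=(y'_{e,k},y''_{e,k})$ with values in $\F_3^2$, for
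  $1\leq k\leq6$, and place them in the cell of $u$. Write
  $$
  (z_{e,1},\dots,z_{e,6})=(s_{u,1},s_{u,2},s_{u,3},-s_{v,1},-s_{v,2},-s_{v,3}).
  $$
  The constraints are
  \begin{equation}\label{eq:constraints}
  y''_{e,k}=y'_{e,k}+z_{e,k},\qquad y'_{e,k+1}=y''_{e,k}\ \ (k<6),\qquad
  y''_{e,6}\neq y'_{e,1}.
  \end{equation}
  Each involves two variables, in equal or adjacent cells. The first two kinds
  express all the variables in terms of the shares and the {\em masks}
  $y'_{e,1}$. The third then says that $v\mapsto s_{v,1}+s_{v,2}+s_{v,3}$ is a
  proper colouring.
\end{blanko}

\begin{blanko}{Reference laws.}
  For any two variables, possibly equal, we define a joint law. Suppose first that
  both are attached to the same edge $e=(u,v)$. Give $u,v$ a uniform pair of
  distinct colours, split each colour uniformly into three shares, and choose the
  mask of $e$ uniformly, all independently. In all other cases, take all shares
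  and masks to be independent and uniform. In either case compute the two
  variables from the first two kinds of constraints.

  These {\em reference laws} are rational and can be computed from $\Gamma$,
  whether or not it is colourable. Under each of them, either variable by itself
  is uniform, and any constraint between the two variables holds with probability
  one.
\end{blanko}

\begin{lemma}[The hiding lemma]\label{lem:hiding}
  Suppose $\Gamma$ has a proper $3$-colouring invariant under $(L\Z)^2$, where
  $L\geq4$. Permute the three colours uniformly, split the colour of each vertex
  uniformly into shares, and choose each mask uniformly. Make these choices
  independently, once for each vertex and each edge modulo $(L\Z)^2$. In the
  resulting periodic solution of \eqref{eq:constraints}, any two variables placed
  in a common $2\times2$ square of cells have their reference law.
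\end{lemma}

\begin{proof}
  The vertices and edges concerned lie within a $4\times4$ square of cells, so
  distinct ones remain distinct modulo $(L\Z)^2$. If both variables are attached
  to one edge, the assertion holds because the endpoints of that edge receive a
  uniform pair of distinct colours.

  Otherwise, note that $y_{e,k}$ is determined by $y'_{e,k}$ and a single share.
  Given all the shares, the coordinates $y'_{e,k}$ of the two variables (where
  present) are independent and uniform, since they contain different masks. At
  most two shares remain to be considered. Any two distinct shares are independent
  and uniform, whatever the colouring, because each colour is split into three.
  So the law is the same as if all shares and masks were independent and uniform.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:freq}]
  Let $\Gamma$ be the graph of Lemma~\ref{lem:colour}, and let $m$ be the number
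  of variables in a cell. Number all the variables by $1,\dots,4m$, invariantly
  under $(2\Z)^2$, so that every $2\times2$ square of cells contains each number
  once.

  Divide the plane to be tiled into blocks of $4m\times4m$ unit squares. The block
  $(i,j)$ serves the four cells $\{i,i+1\}\times\{j,j+1\}$. Its square in column
  $a$ and row $b$ {\em carries} the variables numbered $a$ and $b$ in those cells.
  This layout has period $8m$ in both directions, and it has three properties.
  \begin{enumerate}
    \item Two variables in equal or adjacent cells are carried by a common square.
    \item The squares carrying a given variable form a connected set. If its
    number is $a$, they are the rows and columns numbered $a$ in a $2\times2$ array
    of blocks.
    \item Two neighbouring squares carry at most one variable in common, since
    their sets of numbers have the form $\{a,b\}$ and $\{a',b\}$ with $a\neq a'$.
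  \end{enumerate}

  A tile of $T$ is a position in $(\Z/8m)^2$ together with a pair of values, of
  positive reference probability, for the variables carried there. Its weight
  $\pi$ is that probability divided by $(8m)^2$. The colour on a side of the tile
  records the position of that side modulo $8m$, together with the value of the
  variable carried on both sides of it, if there is one. By (3), and because
  single variables are uniform, $\pi$ is a weighting.

  In a tiling by $T$, the positions recorded on the tiles are the true ones up to
  a translation. By (2) each variable receives a single value, and by (1) these
  values satisfy \eqref{eq:constraints}. So a periodic tiling by $T$ gives a
  periodic proper colouring of $\Gamma$, and hence a periodic tiling by $S$.

  Conversely, if $S$ has a periodic tiling, then $\Gamma$ has a proper colouring
  invariant under $(L\Z)^2$ for some even $L\geq4$. Let $\Omega_0$ be the finite
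  set of equally likely choices in the hiding lemma, and put $M=4mL$. By that
  lemma, each element of $\Omega_0$ gives a tiling by $T$ invariant under
  $(M\Z)^2$, and the values on each square have their reference law. Let
  $\Omega=\Omega_0\times(\Z/M)^2$, the second factor translating the tiling. The
  position of the tile at the origin is then uniform, so this tile has law $\pi$.
  Thus $(M,\Omega)$ is a periodic model.
\end{proof}

\end{document}
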